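# Spin alignment of high $p_T$ vector mesons along transverse axes in polarized $pp$ collisions at order $\alpha_s^3$

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate how the spin alignment of high $p_T$ vector mesons in $pp$ collisions depends on a quantization axis perpendicular to their momentum. At leading twist this dependence comes from linearly polarized gluons and is absent at Born level. We obtain its first nonvanishing order completely: the $O(\alpha_s^3)$ single-inclusive partonic cross sections, real and virtual, for all channels and all initial helicities, with exact color dependence. They are finite and scheme independent, and contain only rational functions and three logarithms. Real emission opens channels that have no one-loop term and can reverse the sign of the one-loop result. We give the consequences for longitudinally polarized beams and for one transversely polarized beam.

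## I. Introduction

The decay of a vector meson reveals its tensor polarization, and so gives access to the spin dependence of fragmentation. The usual observable is the spin alignment $\rho_{00}$, the probability of spin projection zero along a chosen axis. We write $\rho_{00}^{(h)}$ when the axis is the meson momentum.

Let $e_\parallel$ and $e_\perp$ be perpendicular to this momentum, lying in and normal to the production plane respectively. For the axis $e_\parallel\cos\psi+e_\perp\sin\psi$, the alignment is

$$
\rho^{(t)}_{00}(\psi)=\tfrac12\left[1-\rho^{(h)}_{00}+\Pi_1\cos2\psi+\Pi_2\sin2\psi\right]. \tag{1}
$$

Here $\Pi_1=\rho_{\parallel\parallel}-\rho_{\perp\perp}$ and $\Pi_2=2\,{\rm Re}\,\rho_{\parallel\perp}$. In the helicity basis, $\Pi_1-i\Pi_2=-2\rho_{1,-1}$.

Xu and Liang [1] predicted $\rho_{00}^{(h)}$ and $\rho_{00}^{(t)}$ for collisions with one polarized beam. They used a model in which the scattered quark picks up an oppositely polarized antiquark, and they neglected alignment from gluons. It was later shown that in QCD $\rho_{00}^{(h)}$ does not depend on the quark polarization [2]. Chen, Liang, Song and Wei [3] calculated it for $pp$ collisions at leading order.

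Less is known about the other terms of Eq. (1). Schäfer, Szymanowski and Teryaev [4] identified the gluon fragmentation function that produces them. They noted that the gluon linear polarization vanishes at Born level, and referred to the one-loop calculations of Devoto and collaborators for $qg$ and $q\bar q$ scattering [5]. Dixon and Shadmi [6] discussed the four-gluon loop and the azimuthal dependence of nearly collinear three-jet events. Other studies treat $e^+e^-$ annihilation [7] or correlations between two linearly polarized gluons [8–10].

For a single inclusive meson, the one-loop terms are only part of the first nonvanishing order. The $2\to3$ processes, integrated over two unobserved partons, enter at the same order. To our knowledge this contribution has not been calculated. We obtain it here, with the following results.

(1) The required five-parton interference is given exactly by color-correlated Born cross sections at a complex scattering variable.

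(2) Its phase space integral is elementary. With the loop terms, it gives all hard coefficients of $\Pi_1$ at relative order $\alpha_s$, and shows that $\Pi_2=0$ at this order.

(3) For unpolarized beams, real emission polarizes the gluon in the production plane throughout phase space, in every channel except same-flavor $q\bar q$.

Section II gives the derivation. Section III presents the results for unpolarized and longitudinally polarized beams. Section IV treats a transversely polarized beam, and Section V is a summary.

## II. Method of calculation

We assume collinear factorization at leading power in $1/p_T$, with $n_f$ massless flavors and $N$ colors. We write $N_A=N^2-1$ and $C_F=N_A/2N$.

### A. The density matrix at leading twist

By rotational invariance about the jet axis, the element $(\lambda,\lambda')$ of the parton helicity density matrix feeds only meson elements with $m-m'=\lambda-\lambda'$. By parity, the total fragmentation function $D$ and the fragmentation function $D^0$ into helicity zero do not depend on the parton helicity. Hence [2,3]

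$$
\rho_{00}^{(h)}=\sigma[D^0]/\sigma[D], \tag{2}
$$

where $\sigma[D]$ is the invariant single-hadron cross section computed with the functions $D$. Its hard coefficients are known at next-to-leading order [11].

The quantities $\Pi_{1,2}$ have $|m-m'|=2$, so only gluons contribute to them [4]. Let $H(z)$ be the number density of mesons polarized along the linear polarization of the parent gluon, minus that for the orthogonal transverse direction. It obeys $|H|\le D_g-D_g^0$. Then

$$
\Pi_n=\frac1{\sigma[D]}\sum_{\rm partons}\sum_{\lambda_1,\lambda_2}\int dx_1dx_2\frac{dz}{z^2}\,
f_1^{\lambda_1}(x_1)f_2^{\lambda_2}(x_2)\,\hat\sigma_n^{\lambda_1\lambda_2}\,H(z). \tag{3}
$$

Here $f^{\pm}=(f\pm P\Delta f)/2$ for a beam of longitudinal polarization $P$.

We call the fragmenting gluon $c$ and its momentum $k$. The combination $\hat\sigma_1+i\hat\sigma_2$ is the partonic cross section $k^0d\hat\sigma/d^3k$ with the squared amplitude replaced by

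$$
2M_-^\dagger M_+=|M_\parallel|^2-|M_\perp|^2+2i\,{\rm Re}\,M_\perp^\dagger M_\parallel,
\qquad M_\pm=\frac{M_\parallel\pm iM_\perp}{\sqrt2}. \tag{4}
$$

The amplitudes are vectors in color space. We orient $e_\perp$ so that $M_+$ describes positive helicity.

Reflection in the production plane reverses $\lambda_1$, $\lambda_2$ and the sign of $\hat\sigma_2$, and leaves $\hat\sigma_1$ unchanged. We therefore write $\hat\sigma_1^+$ for equal initial helicities and $\hat\sigma_1^-$ for opposite ones.

For incoming momenta $p_1,p_2$, we set $s=(p_1+p_2)^2$, $t=(p_1-k)^2$, $u=(p_2-k)^2$, and

$$
\tau=\frac{s+t+u}{s},\qquad a=\frac{u}{t+u},\qquad b=1-a,\qquad \kappa=ab. \tag{5}
$$

The recoiling system has squared mass $\tau s$, and $k_T^2=s\kappa(1-\tau)^2$.

### B. Infrared structure

With all legs taken as outgoing, a four-parton tree amplitude vanishes unless two helicities are positive and two are negative. For fixed helicities of the other three partons, at most one of $M_\pm$ is nonzero. Equation (4) thus vanishes at Born level, even with a color operator inserted.

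At the next order we use the general structure of infrared singularities [12]. Remove from the $2\to3$ phase space the soft regions and narrow circular cones around the collinear directions. The integrals over these regions, the factorization counterterms and the poles of the loop amplitude are universal kernels acting on color-correlated Born terms.

After integration over a circular cone, each kernel is invariant under rotations about the cone axis. It cannot mix the traceless tensor $e_\parallel e_\parallel-e_\perp e_\perp$ of leg $c$ with an unpolarized or circularly polarized parton. Nor can it give linear polarization to another leg. All the Born terms that occur are therefore of the type (4).

The poles cancel with these Born terms kept in $4-2\epsilon$ dimensions. The remaining finite kernels multiply four-dimensional Born terms, which are zero. The same is true of a change of factorization scheme.

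Two contributions survive:

* the interference of tree amplitudes with those finite one-loop amplitudes whose trees vanish;
* the four-dimensional $2\to3$ integral in the limit of vanishing cones, which is a principal value.

### C. The real emission matrix element

Consider $1+2\to3+4+c$. Choose $e_\parallel,e_\perp$ orthogonal to $k$ and to $Q=p_3+p_4$, and define

$$
\zeta_i=\frac{k_T}{2}\,\frac{p_i\cdot(e_\parallel+ie_\perp)}{p_i\cdot k},
\qquad \zeta_{ij}=\zeta_i-\zeta_j,\qquad d_{ij}=\zeta_{ij}^2 . \tag{6}
$$

The vector $p_i/(p_i\cdot k)-p_j/(p_j\cdot k)$ is orthogonal to $k$. Squaring it gives

$$
k_T^2\,p_i\cdot p_j=2(p_i\cdot k)(p_j\cdot k)|\zeta_{ij}|^2 .
$$

In particular $|\zeta_{12}|=1$. Fix the sign of $e_\parallel$ by $\zeta_1>0$, and put $x=p_3\cdot k/Q\cdot k$ and $\bar x=1-x$. Momentum conservation gives

$$
\zeta_1=a,\quad \zeta_2=-b,\quad \zeta_3=\bar x\omega,\quad \zeta_4=-x\omega,
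\qquad x\bar x|\omega|^2=\tau\kappa. \tag{7}
$$

Both $M_+$ and $M_-$ are nonzero only if partons 1 to 4 have the helicities of a nonzero Born amplitude. Then $M_+$ is maximally helicity violating, and $M_-$ is of the conjugate type.

We use a known property of these amplitudes, valid with zero, two or four quarks [13]. Inserting a positive-helicity gluon $c$ between color-adjacent legs $i,j$ multiplies the partial amplitude by $\langle ij\rangle/(\langle ic\rangle\langle cj\rangle)$. This is the eikonal factor, but here it is exact for any gluon energy. Summing over insertions gives, up to a common phase,

$$
M_+=\frac{\sqrt2\,g}{k_T}\sum_i\zeta_i\,{\bf T}_i\,\hat M,\qquad
M_-=\frac{\sqrt2\,g}{k_T}\sum_i\zeta_i^*\,{\bf T}_i\,\check M . \tag{8}
$$

The ${\bf T}_i$ are the color charges. $\hat M$ and $\check M$ are the four-parton tree amplitude written with only angle brackets and only square brackets respectively. They are evaluated on $p_1,\dots,p_4$, although these four momenta are not conserved.

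Complex conjugation turns square brackets into angle brackets. Thus $B_{ij}=\check M^\dagger\,{\bf T}_i\cdot{\bf T}_j\,\hat M$ is a rational function of angle brackets, of degree zero in each of the four spinors. It is therefore a rational function of the cross ratio

$$
y=\frac{\langle13\rangle\langle24\rangle}{\langle12\rangle\langle34\rangle}
=\frac{\zeta_{13}\zeta_{24}}{\zeta_{12}\zeta_{34}}
=\frac{(a-\bar x\omega)(x\omega-b)}{\omega}. \tag{9}
$$

In $2\to2$ kinematics, $y=-(p_1-p_3)^2/s$ covers the interval $(0,1)$, and $B_{ij}$ is the ordinary color-correlated squared Born amplitude. A rational function is fixed by its values on an interval, so the same function applies at complex $y$. Using $\sum_i{\bf T}_i=0$, we obtain the exact formula

$$
2M_-^\dagger M_+=-\frac{4g^2}{k_T^2}\sum_{i<j}d_{ij}\,B_{ij}(y). \tag{10}
$$

We sum Eq. (10) over the helicities of partons 3 and 4, include a factor $1/2$ if they are identical, and write the result as $2g^6N_AW^\pm/k_T^2$.

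The $B_{ij}$ are known from the soft radiation patterns of $2\to2$ scattering [14]. To write them, put $\bar y=1-y$, $h_+=1$, $h_-=\bar y^2$, and

$$
\Sigma_s=d_{12}+d_{34},\qquad \Sigma_t=d_{13}+d_{24},\qquad \Sigma_u=d_{14}+d_{23}.
$$

For a permutation $(i,j,l)$ of $(s,t,u)$, define

$$
C_{ijl}=N\Sigma_j+\frac{2\Sigma_l-2\Sigma_j-\Sigma_i}{N},\qquad
I_l=N\Sigma_l+\frac{\Sigma_l-\Sigma_i-\Sigma_j}{N}.
$$

For quark legs $m,n$ and gluon legs $i,j$, define

$$
\begin{aligned}
F_{mn;ij}={}&\frac{N^2}{s_{mn}^2}\left[s_{mj}^2(d_{mi}+d_{ij}+d_{jn})+s_{mi}^2(d_{mj}+d_{ij}+d_{in})\right]\\
&+\left(\frac{2s_{mi}s_{mj}}{s_{mn}^2}+\frac1{N^2}\right)d_{mn}-d_{mi}-d_{mj}-d_{ni}-d_{nj}.
\end{aligned}
$$

In this expression $s_{12}=s_{34}=1$, $s_{13}=s_{24}=-y$ and $s_{14}=s_{23}=-\bar y$. Labeling each process by $12\to34$, we have

$$
\begin{aligned}
qq'\to qq':\quad &W^\pm=h_\pm C_{tus}/y^2,\\
q\bar q'\to q\bar q':\quad &W^\pm=h_\pm C_{tsu}/y^2,\\
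q\bar q\to q'\bar q':\quad &W^-=(y^2+\bar y^2)\,C_{stu},\\
qq\to qq\ \text{(interference)}:\quad &W^+=-I_s/(Ny\bar y),\\
q\bar q\to q\bar q\ \text{(interference)}:\quad &W^-=2\bar y^2I_u/(Ny),\\
q\bar q\to gg:\quad &W^-=(y^2+\bar y^2)F_{12;34}/(2y\bar y),\\
gg\to q\bar q:\quad &W^-=(y^2+\bar y^2)F_{34;12}/(y\bar y),\\
qg\to qg:\quad &W^\pm=h_\pm F_{13;24}/\bar y,\\
gg\to gg:\quad &W^+=N^3\left[\frac{\Sigma_s+\Sigma_t}{y^2}+\frac{\Sigma_s+\Sigma_u}{\bar y^2}+\frac{\Sigma_t+\Sigma_u}{y^2\bar y^2}\right],\\
&W^-=(y^4+\bar y^4)\,W^+ .
\end{aligned} \tag{11}
$$

Helicity combinations not listed vanish.

### D. Integration over the unobserved partons

In the rest frame of $Q$, $1-2x$ is the cosine of the angle between $p_3$ and $k$, and $\arg\omega$ is the azimuth. The two-body phase space integral of a function $f$ is therefore $\langle f\rangle/8\pi$, with

$$
\langle f\rangle=\int_0^1dx\oint_{x\bar x|\omega|^2=\tau\kappa}\frac{d\omega}{2\pi i\,\omega}\,f . \tag{12}
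$$

Since $W^\pm$ is rational in $\omega$, we can integrate by residues, as is done for unitarity cuts [15].

The measure is invariant under $3\leftrightarrow4$, which exchanges $y$ and $\bar y$. After partial fractioning, we need only $\langle Gy^n\rangle$ with $|n|\le2$, where $G(\zeta_3,\zeta_4)$ is one of the $d_{ij}$. The substitution $(a,x)\leftrightarrow(b,\bar x)$ leaves $y$ unchanged and exchanges $d_{13}\leftrightarrow d_{24}$ and $d_{14}\leftrightarrow d_{23}$.

(1) For $n\ge0$, we insert $y=-\kappa/\omega+(ax+b\bar x)-x\bar x\omega$. The contour integral selects the coefficient of $\omega^0$, which is a polynomial in $x$.

(2) For $n=-1$, the poles are at $\omega=a/\bar x$ and $\omega=b/x$. For the first, substitute $x=\xi b/(a+\xi b)$. At the pole,

$$
\omega=a+\xi b,\quad \zeta_3=a,\quad \zeta_4=-\xi b,\quad \zeta_{24}=-b(1-\xi),\quad dx=\frac{\kappa\,d\xi}{\omega^2}.
$$

This pole lies inside the contour exactly when $\xi<\tau$, and its residue is $G/(b-x)$. Adding the second pole by symmetry gives

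$$
\left\langle\frac Gy\right\rangle=\int_0^\tau\frac{d\xi}{1-\xi}
\left[\frac{G(a,-\xi b)}{a+\xi b}+\frac{G(\xi a,-b)}{b+\xi a}\right]. \tag{13}
$$

(3) For $n=-2$, write $\partial_i=\partial/\partial\zeta_i$. The residue at the first pole, multiplied by $dx/d\xi$, is

$$
\frac1\kappa\left[\frac{(\zeta_3\partial_3+\zeta_4\partial_4)G}{(1-\xi)^2}+\frac{(1+\xi)G}{(1-\xi)^3}\right]
=\frac{\partial_3G}{b(1-\xi)^2}+\frac{d}{d\xi}\,\frac{\xi G}{\kappa(1-\xi)^2}. \tag{14}
$$

This double pole is an initial-state collinear singularity. Here the iterated integral (12) differs from the circular principal value required in Sec. II B, and we must add the difference.

For smooth $A(x)$, the circular principal value of $\langle A/(\zeta_3-\alpha)^2\rangle$ is the derivative in $\alpha$, at fixed $\alpha^*$, of the absolutely convergent integral

$$
\left\langle\frac{A(x)}{\zeta_3-\alpha}\right\rangle=-\frac1\alpha\int_{x_0}^1A(x)\,dx,
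\qquad x_0=\frac{\tau\kappa}{\tau\kappa+\alpha\alpha^*}.
$$

Differentiating $1/\alpha$ gives the iterated integral. Differentiating $x_0$ adds the local term $-A(x_0)\,x_0(1-x_0)/\alpha^2$.

In our case $\alpha=a$, and $A=G\omega^2/\zeta_{24}^2$ evaluated at the pole. The added term is $-\tau G/[\kappa(1-\tau)^2]$, with $G$ taken at $\xi=\tau$. It cancels the integral of the total derivative in Eq. (14). Hence

$$
\left\langle\frac G{y^2}\right\rangle=\int_0^\tau\frac{d\xi}{(1-\xi)^2}
\left[\frac{\partial_3G(a,-\xi b)}{b}-\frac{\partial_4G(\xi a,-b)}{a}\right]. \tag{15}
$$

The other collinear limits need no such correction. They lie at $x\to0,1$, where parton 3 or 4 is parallel to $c$, and at $\omega\to0$, where 3 is parallel to 4. In these limits $\arg\omega$ is already the azimuth about the collinear direction. Finally, $W^\pm$ depends only on the directions of $p_3$ and $p_4$, so there is no soft singularity.

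The integrals (13) and (15) are expressed through

$$
\begin{gathered}
L=-\ln(1-\tau),\qquad L_a=\ln\left(1+\frac{\tau b}{a}\right),\qquad L_b=\ln\left(1+\frac{\tau a}{b}\right),\\
E=L_a+L_b-\tau,\qquad X=\frac{\tau}{\kappa(1-\tau)}.
\end{gathered} \tag{16}
$$

Table I lists the results.

**Table I.** The averages $\langle Gy^n\rangle$. The rows for $d_{24}$ and $d_{23}$ follow from those for $d_{13}$ and $d_{14}$ by $a\leftrightarrow b$.

| $G$ | $n=-2$ | $n=-1$ | $n=0$ | $n=1$ | $n=2$ |
|---|---|---|---|---|---|
| $d_{12}$ | $0$ | $2L+E+\tau$ | $1$ | $\frac12$ | $\frac13$ |
| $d_{34}$ | $2X-4L$ | $2L-\tau$ | $0$ | $0$ | $\kappa^2$ |
| $d_{13}$ | $0$ | $L_b-a\tau$ | $a^2$ | $\frac{a^2}2+a\kappa$ | $\frac{a^2+2a\kappa}3+\kappa^2$ |
| $d_{14}$ | $2bX$ | $2L+L_b-b\tau$ | $a^2$ | $\frac{a^2}2-a\kappa$ | $\frac{a^2-4a\kappa}3+\kappa^2$ |
| $\Sigma_s$ | $2X-4L$ | $4L+E$ | $1$ | $\frac12$ | $\frac13+\kappa^2$ |
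| $\Sigma_t$ | $0$ | $E$ | $1-2\kappa$ | $\frac12$ | $\frac13+2\kappa^2$ |
| $\Sigma_u$ | $2X$ | $4L+E$ | $1-2\kappa$ | $\frac12-2\kappa$ | $\frac13-2\kappa+2\kappa^2$ |

### E. The one-loop contribution

This is the mechanism considered in Refs. [5,6]. We need it for each initial helicity and in the conventions of Eq. (4), so we derive it from the known helicity amplitudes [16]. We have not compared it term by term with Ref. [5].

In this subsection, $1,\dots,4$ label outgoing legs in color order, with $\langle ij\rangle[ji]=s_{ij}$. Each partial amplitude is $A^{(0)}+(g/4\pi)^2A^{(1)}$. The trees have denominator $\langle12\rangle\langle23\rangle\langle34\rangle\langle41\rangle$. Their numerator is $i\langle jl\rangle^4$ for four gluons with $j,l$ negative, and $i\langle1l\rangle^3\langle2l\rangle$ for $1_{\bar q}^-,2_q^+$ with gluon $l$ negative. The finite loop amplitudes are

$$
\begin{aligned}
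A^{(1)}(1^-,2^+,3^+,4^+)&=i\beta\,\frac{\langle24\rangle[24]^3}{[12]\langle23\rangle\langle34\rangle[41]},\\
A^{(1)}(1^-_{\bar q},2^+_q,3^+,4^+)&=-i\,\frac{\langle12\rangle[24]}{\langle23\rangle\langle34\rangle}
\left(\gamma+\beta\,\frac{s_{23}}{s_{12}}\right),
\end{aligned} \tag{17}
$$

where

$$
\beta=\frac{N-n_f}{3},\qquad \gamma=\frac12\left(N+\frac1N\right).
$$

The additional one-loop color structures do not contribute. For four gluons they drop out of the interference by photon decoupling, and with quarks they vanish for these helicities [16].

For each color ordering define

$$
r=\Omega\,\frac{A^{(1)}(c^+)}{A^{(0)}(c^-)},\qquad
\Omega=-\frac{[ij]\langle ic\rangle\langle cj\rangle}{\langle ij\rangle[ic][cj]},
$$

where $i,j$ are any two other legs. The phase $\Omega$ is the ratio of the eikonal factors for the two helicities of $c$. It converts the spinor phases to those of Eq. (4), in which these factors are equal.

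Let $m$ be the other negative-helicity leg of the tree, and abbreviate $s_j=s_{jc}$. For four gluons, let $o$ be the leg opposite to $c$ in the ordering. With quarks, let $n$ be the positive-helicity fermion and $d$ the second gluon. Momentum conservation gives

$$
r_o=-\beta\,\frac{s_o^2}{s_m^2},\qquad
r_n=\frac{\gamma s_d+\beta s_n}{s_m},\qquad
r_m=-\frac{\gamma s_d+\beta s_m}{s_m}. \tag{18}
$$

The first ratio is for four gluons. The other two are for the quark orderings with $c$ adjacent to $n$ and to $m$. All three are real.

Write $2M_-^\dagger M_+=g^6N_Av/8\pi^2$. For four gluons, an ordering and its reverse contribute $2g^4N^2N_As_m^4s_o^2/(stu)^2$ to the squared Born amplitude. Weighting this with $r_o$ and summing over $o$ gives

$$
v=-2N^2\beta\,s_m^2\,\frac{s^4+t^4+u^4}{(stu)^2}. \tag{19}
$$

With quarks, the two tree orderings are the fractions $-s_m/s_d$ and $-s_n/s_d$ of their sum. The color sum gives

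$$
\begin{aligned}
v&=\left|\frac{s_m}{s_n}\right|\left[N\,\frac{r_ns_m^2+r_ms_n^2}{s_d^2}+\frac{r_ns_m+r_ms_n}{Ns_d}\right]\\
&=\left|\frac{s_m}{s_n}\right|(s_n-s_m)\left[\frac{2C_F\gamma}{s_m}-\frac{N\beta s_n}{s_d^2}\right].
\end{aligned} \tag{20}
$$

Parity-conjugate configurations give the same values. Equal initial helicities correspond to $s_m=s$. For opposite helicities we sum over $s_m=t,u$. In processes with quarks, $m$ must be a fermion.

## III. Results for unpolarized and longitudinally polarized beams

The flux and phase space factors are $1/(256\pi^4s)$ for real emission and $\delta(\tau)/(16\pi^2s^2)$ for the loop. The entries of Table I and the ratios (18) are all real. For every pair of initial helicities we therefore find, at order $\alpha_s^3$,

$$
\hat\sigma_1^\pm=\frac{\alpha_s^3\,N_A}{2\pi s^2N_1N_2}
\left[v^\pm\,\delta(\tau)+\frac{w^\pm}{\kappa(1-\tau)^2}\right],
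\qquad \hat\sigma_2=0 . \tag{21}
$$

Here $N_i=N$ for an incoming quark and $N_i=N_A$ for a gluon. The function $w^\pm$ is $\langle W^\pm\rangle$ summed over final states.

From Eqs. (19) and (20), with $t=-bs$ and $u=-as$, the nonzero loop coefficients are

$$
\begin{aligned}
v^+_{gg}&=-4N^2\beta\,\frac{(1-\kappa)^2}{\kappa^2},& v^-_{gg}&=(1-2\kappa)\,v^+_{gg},\\
v^+_{qg}&=-(1+b)\left[\frac{2C_F\gamma}{b}+\frac{N\beta}{a^2}\right],& v^-_{qg}&=b\,v^+_{qg},\\
v^-_{q\bar q}&=(1-4\kappa)\left[N\beta-\frac{2C_F\gamma}{\kappa}\right].
\end{aligned} \tag{22}
$$

The real emission coefficients follow by inserting Table I into Eq. (11). With $Y=4NL+2C_FE$, those for two incoming quarks or antiquarks are

$$
\begin{aligned}
w^+_{qq'}&=2NX-8L/N,\\
w^-_{qq'}=w^-_{qq}&=w^+_{qq'}-2Y+2C_F-2(N-3/N)\kappa,\\
w^+_{qq}&=w^+_{qq'}-2Y/N,\\
w^+_{q\bar q'}=w^+_{q\bar q}&=2NX-4(N-2/N)L,\\
w^-_{q\bar q'}&=w^+_{q\bar q'}-2Y+2C_F-2\kappa/N,\\
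w^-_{q\bar q}&=w^-_{q\bar q'}+\frac2N\left[Y-C_F(3-4\kappa)\right]\\
&\quad+n_f\left[\tfrac43C_F-2N\kappa+(4N-2/N)\kappa^2\right]\\
&\quad+4C_F^2(2L+E)-N^2\left(\tau+\tfrac53-6\kappa+6\kappa^2\right)+\tfrac83-4\kappa-\frac{1-\tau}{N^2}.
\end{aligned} \tag{23}
$$

For a quark as parton 1 and a gluon as parton 2,

$$
\begin{aligned}
w^+_{qg}&=N^2(4X-2L+E+L_a-a\tau)-4L-2E+\frac{2L+L_b-b\tau}{N^2},\\
w^-_{qg}&=N^2\left[4X-20L-4E-4L_a+4b\tau+\tfrac52(1+b^2)-b\kappa\right]\\
&\quad+4(L_b-a\tau)-2a^2-1+\frac{a^2-2a\kappa}{2N^2}.
\end{aligned} \tag{24}
$$

For two gluons,

$$
\begin{aligned}
w^+_{gg}&=8N^3(X+L+E),\\
w^-_{gg}&=8N^3\left(X-7L-3E+\tfrac{17}6-4\kappa+\tfrac32\kappa^2\right)\\
&\quad+2n_f\Big[N^2\left(2L+2E+\tau-\tfrac{10}3+6\kappa-4\kappa^2\right)\\
&\qquad\qquad+2(1-\kappa)^2-4L-2E+\frac{2L-\tau}{N^2}\Big].
\end{aligned} \tag{25}
$$

The remaining channels follow by charge conjugation, and by $a\leftrightarrow b$ when the incoming partons are exchanged. Equations (3) and (21)–(25) are our main result.

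Three limits provide checks.

* The terms proportional to $X$ describe small-angle gluon exchange. After color averaging, they stand in the ratio $N^2:NC_F:C_F^2$ for $gg$, $qg$ and $qq$, as the color charges require.
* As $\kappa\to0$, the coefficient of $n_f$ in $w^-_{q\bar q}$ tends to $2C_F\int_0^1(y^2+\bar y^2)\,dy$. This agrees with the splitting function $2C_F\tau/(1-\tau)$ for radiating a linearly polarized gluon.
* As $a\to0$, the gluon in $qg$ scattering moves forward, and its loop-induced polarization should not depend on the target. Both $qg$ and $gg$ give $-\alpha_s\beta/2\pi$.

We now draw three consequences.

(1) *Dependence on the beam helicities.* The helicity sum in Eq. (3) equals

$$
\tfrac12f_1f_2\,(\hat\sigma_1^++\hat\sigma_1^-)+\tfrac12P_1P_2\,\Delta f_1\Delta f_2\,(\hat\sigma_1^+-\hat\sigma_1^-). \tag{26}
$$

With one polarized beam, parity makes $\rho_{00}^{(h)}$ and $\Pi_1$ equal to their unpolarized values. Parity allows a term in $\Pi_2$ that is linear in the beam helicity, but Eq. (21) shows that it is absent at relative order $\alpha_s$. Through this order, a single beam helicity has no effect on Eq. (1) for any $\psi$.

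(2) *Sign of the real emission.* Take $N=3$, $n_f\le6$ and $\bar w=(w^++w^-)/2$. We have $\kappa\le1/4$, $\tau\le L\le\kappa X$, $L_a\le\tau b/a$ and $L_b\le\tau a/b$. Also $L_a+L_b\ge2\ln(1+\tau)\ge\tau$, so $0\le E\le(1-3\kappa)X$. Equations (23)–(25) then give

$$
\begin{aligned}
\bar w_{qq'}\ge\bar w_{qq}&\ge\left(\tfrac{22}9-8\kappa\right)X+\tfrac43-2\kappa,\\
\bar w_{q\bar q'}&\ge\tfrac{10}3(1-4\kappa)X+\tfrac43-\tfrac\kappa3,\\
\bar w_{gg}&\ge198-28n_f,\\
2\bar w_{qg}&\ge72X-202L-56L_a-25L_b+16\tau+17\\
&\ge\tau\left(16\,\frac ba+47\,\frac ab-42\right)+17 .
\end{aligned} \tag{27}
$$

Every bound is positive, the last because $2\sqrt{16\cdot47}>42$. In these channels real emission always favors polarization in the production plane. The $qq$, $qq'$ and $q\bar q'$ channels have no loop term, and $v_{gg}^\pm\ge0$ for $n_f\ge3$. For $3\le n_f\le6$, the complete unpolarized coefficient is thus positive in these four channels.

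(3) *Size of the real emission.* Consider unpolarized partons at $a=b=1/2$ with $N=3$. Write the Born cross section for producing the gluon as $\hat\sigma_B\,\delta(\tau)$, where $s^2\hat\sigma_B/\alpha_s^2$ is $243/8$ for $gg$ and $55/9$ for $qg$. Then

$$
\begin{aligned}
gg:\quad\frac{\hat\sigma_1}{\hat\sigma_B}&=\frac{\alpha_s}{2\pi}\left[\frac{n_f-3}{3}\,\delta(\tau)+\frac{555-47n_f}{162}+O(\tau)\right],\\
qg:\quad\frac{\hat\sigma_1}{\hat\sigma_B}&=\frac{\alpha_s}{2\pi}\left[-\frac{3(47-9n_f)}{110}\,\delta(\tau)+\frac{153}{55}+O(\tau)\right].
\end{aligned} \tag{28}
$$

For $n_f=3$, the whole effect in $gg$ scattering comes from real emission. For $n_f=4$, the $qg$ bracket is approximately $-0.30\,\delta(\tau)+2.78$. Real emission outweighs the loop once the convolution samples a range of $\tau$ wider than about $0.1$. The loop terms alone therefore do not fix even the sign of this contribution.

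## IV. Results for a transversely polarized beam

Let one beam be transversely polarized, and the other unpolarized or longitudinally polarized. The transverse spin enters through the quark transversity, which reverses the chirality of the incoming quark between the amplitude and its conjugate. Massless perturbation theory conserves chirality, so the fragmenting parton must be a quark or antiquark with the same reversal.

By Sec. II A, this affects only meson elements with $|m-m'|=1$, which are the known transversity signals [8,17]. They do not occur in Eq. (1). We now consider the two frames of Ref. [1].

(1) *In the helicity frame.* The alignment is given by Eq. (2) with unpolarized beams. At leading twist this holds to all orders in $\alpha_s$.

(2) *In the transversity frame.* The axis of Ref. [1] is the polarization direction of the scattered quark. It is perpendicular to the meson momentum, and makes the same angle $\psi$ with the production plane as the beam spin does. Equations (1) and (21) give

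$$
2\rho_{00}^{(t)}(\psi)+\rho_{00}^{(h)}-1=\Pi_1\cos2\psi+O(\alpha_s^2), \tag{29}
$$

where $\Pi_1$ is the unpolarized result of Sec. III. The beam spin only selects the axis.

The left side of Eq. (29) vanishes at Born level. Its first nonzero value is fixed by Eqs. (22)–(25) and the single function $H$. For a decay into two pseudoscalars, $\Pi_1=2\langle\cos2\phi\rangle$, where $\phi$ is the decay azimuth in the helicity frame, measured from the production plane.

Averaging over the meson azimuth about the beam gives $2\rho_{00}^{(t)}+\rho_{00}^{(h)}=1$. The model of Ref. [1] gives $\rho_{00}^{(t)}+2\rho_{00}^{(h)}=1$ instead. The two relations agree only if both alignments equal $1/3$. Whenever there is alignment, a measurement in both frames distinguishes them without knowledge of the fragmentation functions.

## V. Summary

We have calculated the $O(\alpha_s^3)$ cross sections for inclusive production of a linearly polarized gluon, in all partonic channels and for all initial helicities. The real emission reduces to Born cross sections at a complex cross ratio and integrates to the elementary functions (23)–(25). It is of the same order as the loop terms and, for unpolarized beams, positive in all channels except same-flavor $q\bar q$.

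With the known coefficients for Eq. (2), these results complete the perturbative input for the leading-twist spin alignment through relative order $\alpha_s$, along the helicity axis and along every transverse axis. We have not treated two transversely polarized beams, or the single-spin term $\Pi_2$ at the next order.

We give no hadronic numbers, because $H$ is a nonperturbative function for which we know of no determination. Equation (3) allows it to be extracted from the decay of a single vector meson at RHIC or the LHC.
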